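\documentclass[reqno,10pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\gin}{\gamma^{r,\mathrm{in}}}

\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

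\title{Large deviations for Markov jump processes\\ with arbitrarily vanishing rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Markov jump processes in the small noise limit, assuming only that the jump rates converge to continuous functions, which may vanish anywhere and at any speed. We show that the large-deviation lower bound with the usual action holds at a path if and only if its optimal flux can be approximated by deterministic lattice paths that are locally equidistributed and have uniformly integrable log-rates. We give two applications. First, the large-deviation principle (LDP) of Agazzi, Andreis, Patterson and Renger holds without Lipschitz continuity, its microscopic hypotheses can be replaced by a condition that is also necessary, and its monotonicity hypothesis can be replaced by an Osgood condition, which is sharp. Second, every reaction network with mass action kinetics satisfies an LDP on bounded sets of paths, whenever the initial concentrations and molecule numbers converge. The rate function is the usual action, restricted to paths whose species can be made simultaneously abundant from the initial molecules.
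\end{abstract}
\maketitle

\section{Introduction}

\subsection{Large deviations with vanishing rates}

Fix a finite set $\cR$ of jumps with jump vectors $\gamma^r\in\ZZ^d$. For $v\in\NN$ let $X^v$ be the Markov process on $(v^{-1}\ZZ)^d$ that starts at a deterministic point $x_0^v$ and has generator
\[
 (\mathcal L^vf)(x)=v\sum_{r\in\cR}\Lambda_r^v(x)\big[f(x+v^{-1}\gamma^r)-f(x)\big].
\]
Such processes describe concentrations in a reactor of volume $v$, or proportions in a large population. If the rates $\Lambda^v_r$ converge to Lipschitz functions $\lambda_r$, then $X^v$ follows the equation $\dot x=\sum_r\lambda_r(x)\gamma^r$ in the limit \cite{Kurtz}. The probability of following another path $z$ is expected to decay like $e^{-vI(z)}$, where $I$ is the action \eqref{e:action}. The upper bound in this large-deviation principle (LDP) is robust. The lower bound is delicate, because the action contains $\log\lambda_r$ and rates vanish whenever a species is exhausted.

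Agazzi, Andreis, Patterson and Renger \cite[Theorem 1]{AAPR} proved the LDP in a setting where all rates may vanish together. They assume Lipschitz limit rates and a compact limit state space $\cS$. Near each point where a rate vanishes, they require a sequence of jumps with integrable log-rates that leads away from the degenerate set. They also require the small rates to be monotone in a cone around this escape direction. Integrability allows rates as small as $\exp(-\mathrm{dist}^{-\alpha})$ with $\alpha<1$. Some very simple models fall outside this framework, and for some of them the conclusion changes.

\begin{example}\label{ex:intro}
In the reaction $\mathsf A\to\mathsf B$ no jump leads away from the state in which $\mathsf A$ is exhausted, so there is no escape sequence. Next, consider the mass action system
\[
 \mathsf E\to\mathsf A,\qquad \mathsf E\to\mathsf B,\qquad \mathsf A\to2\mathsf A,\qquad \mathsf B\to2\mathsf B,\qquad \mathsf A\to\varnothing,
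\]
started from one molecule of $\mathsf E$. Here $\cS$ is the union of the $\mathsf A$-axis and the $\mathsf B$-axis. A piecewise linear path along which $\mathsf A$ grows and dies out, after which $\mathsf B$ grows, stays in $\cS$ and has finite action. Yet the process cannot follow it, since $\mathsf E$ can be used only once.
\end{example}

We prove three results.
\begin{enumerate}[1.]
\item Theorem~\ref{t:iff} assumes only that the rates converge to continuous limits. It gives a deterministic condition that is \emph{necessary and sufficient} for the LDP with the usual action.
\item Theorem~\ref{t:escape} contains \cite[Theorem 1]{AAPR}. It needs no Lipschitz continuity, and it identifies exactly what is required of the microscopic rates and the initial condition. Monotonicity may be dropped for H\"older rates bounded below by $\exp(-\Psi(\log(1/\mathrm{dist})))$ with $\int^\infty\dd u/\Psi(u)=\infty$. For every $\Psi$ with a convergent integral there is a counterexample.
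\item Theorem~\ref{t:crn} gives the LDP and its rate function for \emph{every} mass action network, with no condition on its structure. It also covers more general kinetics, including rates $\exp(-x_i^{-\alpha})$ for all $\alpha>0$ when the initial molecule numbers diverge.
\end{enumerate}
All three include the reaction fluxes. On unbounded state spaces the upper bound is proved for bounded closed sets. Removing this restriction requires a containment estimate, which fails in general (Remark~\ref{r:full}). When the usual action is not the correct rate function, we identify the correct one only in the setting of Theorem~\ref{t:crn}.

\subsection{Literature and approach}

General upper bounds go back to \cite{DEW}, and the LDP for rates bounded away from zero is in \cite{SW95}. Shwartz and Weiss \cite{SW05} allowed some rates to vanish, provided that others push the process off the boundary. Dupuis, Ramanan and Wu \cite{DRW} treated mean-field systems under communication conditions, and Kraaij \cite{Kraaij} approached such systems through Hamilton--Jacobi equations. For epidemic models see \cite{KP,PS}.

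For mass action kinetics, Agazzi, Dembo and Eckmann \cite{ADE} proved the LDP under a Lyapunov condition when all species can be produced from the empty state. Patterson and Renger \cite{PR} proved the flux LDP for a large class of monotone kinetics, but for random initial conditions with a continuous rate function. Giardin\`a and Sasamoto \cite{GS} recently treated several lattice particle systems in the same scaling. For deterministic initial conditions, \cite{AAPR} is the closest work and the most general that we know.

In \cite{AAPR} the probability of a short escape from the boundary is estimated directly, by treating the number of jumps and their types separately, and the classical LDP is used afterwards. We apply a direct estimate to the entire path. Starting from one lattice path, we permute its jumps within short blocks that contain no small rate and count the resulting paths by the method of types. This recovers the full action and never moves a jump whose rate is small. Conversely, if the lower bound holds, a typical trajectory of the conditioned process is a lattice path of the required kind.

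In the applications we borrow three further ideas. Successive shifts of rapidly increasing size come from \cite{SW05,AAPR}. Contracting a flux towards zero is a variant of the convex-combination approximations in \cite{DRW,PR}. Lemma~\ref{l:petri} is a form of the coverability argument of Karp and Miller \cite{KM}.

\subsection{Outline}
Section~\ref{s:results} contains the assumptions and the theorems. The lower bounds are proved in Section~\ref{s:lower} and the upper bounds in Section~\ref{s:upper}. Section~\ref{s:opt} proves the necessity statements and the sharpness of the Osgood condition. Section~\ref{s:symbols} lists the main symbols.

\section{Notation and results}\label{s:results}

We fix $T>0$. We write $|\cdot|$ for the $\ell^1$-norm, $\|\cdot\|$ for the supremum norm on $[0,T]$, $\log_+=\max(\log,0)$ and $\Gamma w=\sum_rw_r\gamma^r$. Let $vW_r^v(t)$ be the number of jumps of type $r$ up to time $t$, so that $X^v=x_0^v+\Gamma W^v$. Spaces of c\`adl\`ag paths carry the uniform topology, so our bounds also hold in the Skorohod topology. Sets of paths are assumed measurable, and events about paths on $[0,T]$ include non-explosion.

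Following \cite{AAPR}, let $\cS_v$ be the set of points that $X^v$ can reach, and put
\[
 \cS=\bigcap_n\overline{\bigcup_{v\ge n}\cS_v},\qquad \cR_\cS=\{r:\lambda_r\not\equiv0\text{ on }\cS\},\qquad
 \partial\cS=\{x\in\cS:\lambda_r(x)=0\text{ for some }r\in\cR_\cS\}.
\]

A \emph{flux path} is a continuous, componentwise nondecreasing $w:[0,T]\to\RR^\cR$ with $w(0)=0$. Its state path is $x^w=x_0+\Gamma w$, where $x_0=\lim x_0^v$. Define
\begin{equation}\label{e:action}
 J(w)=\sum_r\int_0^T\Big[\dot w_r\log\frac{\dot w_r}{\lambda_r(x^w)}-\dot w_r+\lambda_r(x^w)\Big]\dd t,\qquad I(z)=\inf\{J(w):x^w=z\},
\end{equation}
with $J(w)=\infty$ unless $w$ is an absolutely continuous flux path. Minimising pointwise in time shows that $I$ is the action used in \cite{AAPR}.

For a flux path $w$ put $\ell(t)=|w(t)|$ and $L=\ell(T)$. The arc-length parametrisation $\bar w$ is defined by $\bar w(\ell(t))=w(t)$ and is extended as a constant beyond $L$. Its derivative $\bar w'$ is a probability vector almost everywhere on $[0,L]$.

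A \emph{word} is a finite sequence $\pi=(r_1,\dots,r_n)$ in $\cR$, of length $|\pi|=n$. For given $v$ it defines a lattice path and a sequence of rates,
\[
 \omega^\pi(s)=\frac1v\sum_{j\le\min(vs,n)}\mathbf e_{r_j},\qquad \Lambda_j(\pi)=\Lambda^v_{r_j}\big(x_0^v+\Gamma\omega^\pi(\tfrac{j-1}v)\big),
\]
where the $\mathbf e_r$ are the unit vectors of $\RR^\cR$. Its \emph{end point} is $x_0^v+\Gamma\omega^\pi(n/v)$. For $N\in\NN$ write $\Delta_kf=f((k+1)N/v)-f(kN/v)$. For $c\in(0,1]$ and a given flux path $w$, set
\[
 D_N(\pi)=\sum_{k\ge0}|\Delta_k\omega^\pi-\Delta_k\bar w|,\qquad \sigma_c(\pi)=\frac1v\sum_{j=1}^n\log_+\frac c{\Lambda_j(\pi)}.
\]

\begin{definition}\label{d:trace}
A flux path $w$ with $J(w)<\infty$ is \emph{traceable} if there are words $\pi^v$ such that
\begin{equation}\label{e:trace}
 \lim_{N\to\infty}\limsup_{v\to\infty}D_N(\pi^v)=0\qquad\text{and}\qquad\lim_{c\to0}\limsup_{v\to\infty}\sigma_c(\pi^v)=0.
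\end{equation}
\end{definition}

The first condition says that most blocks of $N$ letters have the composition prescribed by the tangent of $w$. Since $\sup_s|\omega^\pi-\bar w|\le D_N(\pi)+2N/v$, it implies that $\omega^{\pi^v}\to\bar w$ uniformly and $|\pi^v|/v\to L$. The second condition is uniform integrability of the log-rates. Neither involves probability or the time parametrisation of $w$.

\subsection{Assumptions}

The first assumption is in force throughout.

\begin{assumption}[Convergence]\label{a:conv}
We have $x_0^v\to x_0$, and there are continuous $\lambda_r:\RR^d\to[0,\infty)$ such that $\Lambda_r^v-\lambda_r\to0$ uniformly on bounded subsets of the lattice.
\end{assumption}

The rates outside $\cS_v$ do not affect the process. If convergence is known only on $\cS_v$, one may therefore set $\Lambda^v_r=\lambda_r$ elsewhere.

The next assumption is used only in Theorem~\ref{t:escape}. It places no condition on $\Lambda^v_r$ other than through $\cS$.

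\begin{assumption}[Escape]\label{a:escape}
For each $x^*\in\partial\cS$ there are $a\in[0,\infty)^\cR$, supported on $\cR_\cS$ and with $|\Gamma a|=1$, and $\kappa\in(0,\frac12)$ with the following properties. Put $B=\{x\in\cS:|x-x^*|<\kappa\}$ and $\cK=\{s(\Gamma a+b):0<s<\kappa,\ |b|<\kappa\}$.
\begin{enumerate}[a)]
\item $(x+\cK)\cap\partial\cS=\varnothing$ for all $x\in B$.
\item $\lim_{\rho\to0}\sup_{x\in B}\int_0^\rho|\log\lambda_r(x+s\Gamma a)|\,\dd s=0$ whenever $a_r>0$.
\item There are a constant $C$ and a nondecreasing $\Psi:[0,\infty)\to(0,\infty)$ with
\begin{equation}\label{e:osgood}
 \int_0^\infty\frac{\dd u}{\Psi(u)}=\infty
\end{equation}
such that each $r\in\cR_\cS$ satisfies one of the following, for all $x\in B$ and $y\in\cK$ with $x+y\in\cS$:
\begin{itemize}
\item[(M)] $-\log\lambda_r(x+y)\le C(1+|\log\lambda_r(x)|)$;
\item[(O)] $\lambda_r$ is H\"older continuous on $B$, and $-\log\lambda_r(x+y)\le\Psi(\log(1/|y|))$.
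\end{itemize}
\end{enumerate}
\end{assumption}

Condition (M) is a weak form of monotonicity. Condition (O) involves no monotonicity. It holds for any H\"older rate bounded below by a power of the distance to $\partial\cS$, after shrinking $\kappa$.

\begin{definition}\label{d:prepared}
The process is \emph{well prepared} if for every $\eta>0$ there are words $\pi^v$ whose end points converge to a point of $\cS\setminus\partial\cS$, and which satisfy $|\pi^v|\le\eta v$ and $\sigma_1(\pi^v)\le\eta$ for large $v$.
\end{definition}

If $x_0\notin\partial\cS$, the empty word shows that the process is well prepared.

The last assumption is used only in Theorem~\ref{t:crn}. The rates are now given on the nonnegative orthant, and are extended by evaluating them at the positive part of $x$.

\begin{assumption}[Reaction kinetics]\label{a:crn}
Each $r$ has an input complex $\gin\in\NN_0^d$ with $\gin+\gamma^r\ge0$. We call $i$ a \emph{reactant} of $r$ if $\gin_i>0$. The following hold for $x'\in(v^{-1}\NN_0)^d$.
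\begin{enumerate}[a)]
\item $\Lambda^v_r(x')>0$ if and only if $vx'\ge\gin$.
\item For each $M$ there is $C$ such that
\[
 -\log\Lambda_r^v(x')\le C(1+|\log\lambda_r(x)|)
\]
whenever $x\in[0,\infty)^d$, $|x|,|x'|\le M$, and $x_i'\ge x_i/2+C/v$ for all reactants $i$ of $r$.
\item The molecule numbers $vx_0^v\in\NN_0^d$ converge to some $n^0\in(\NN_0\cup\{\infty\})^d$. If some coordinate of $n^0$ is finite, then the nonzero values of $\Lambda_r^v$ are at least $e^{-o(v)}$, uniformly on bounded sets.
\end{enumerate}
\end{assumption}

\begin{example}[Mass action kinetics]
Let $\Lambda^v_r(x)=k_r\prod_i\prod_{0\le j<\gin_i}(x_i-j/v)$ with $k_r>0$, so that $\lambda_r(x)=k_r\prod_ix_i^{\gin_i}$. Condition a) is clear. Condition b) holds because $\Lambda^v_r(x')\ge\lambda_r(x/2)$ once $C\ge|\gin|$. The nonzero rates are at least $k_rv^{-|\gin|}$. So Assumption~\ref{a:crn} holds for every network, provided that $vx_0^v$ converges. By compactness, it always does along a subsequence.
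\end{example}

A \emph{firing sequence} in $(\NN_0\cup\{\infty\})^d$ is a finite sequence of steps $n\to n+\gamma^r$, each made from a state $n\ge\gin$. Infinite coordinates stay infinite. Let $\cN$ be the set of states reached by firing sequences from $n^0$.

\begin{definition}
A set $U\subset\{1,\dots,d\}$ is \emph{seeded} if for every $K$ some $n\in\cN$ has $n_i\ge K$ for all $i\in U$. We write $\cA(n^0)$ for the set of nonnegative paths $z$ whose support $\{i:z_i\not\equiv0\}$ is seeded.
\end{definition}

Subsets of seeded sets are seeded, so $\cA(n^0)$ is closed. The seeded sets do not depend on the rate constants and can be read off the Karp--Miller tree \cite{KM}. In the second network of Example~\ref{ex:intro} they are $\varnothing$, $\{\mathsf A\}$ and $\{\mathsf B\}$. With two molecules of $\mathsf E$, the set $\{\mathsf A,\mathsf B\}$ is seeded too.

\subsection{The large-deviation principle}

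For a closed set $\cA$ of state paths, let $I_\cA$ equal $I$ on $\cA$ and $\infty$ elsewhere. Let $J_\cA(w)$ equal $J(w)$ if $x^w\in\cA$ and $\infty$ otherwise. We write $I_\cS,J_\cS$ when $\cA$ is the set of paths with values in $\cS$. Thus $I_\cS$ is the rate function of \cite{AAPR}.

We say that $X^v$ satisfies the \emph{local LDP} with rate function $I_\cA$ if
\begin{align}
 \limsup_{v\to\infty}v^{-1}\log\PP(X^v\in F)&\le-\inf_FI_\cA&&\text{for all bounded closed }F,\label{e:ub}\\
 \liminf_{v\to\infty}v^{-1}\log\PP(X^v\in O)&\ge-\inf_OI_\cA&&\text{for all open }O,\label{e:lb}
\end{align}
and the sublevel sets of $I_\cA$ meet each bounded closed set in a compact set. The definition for $W^v$ and $J_\cA$ is the same, where a set of fluxes is called bounded if its image under $\Gamma$ is. We say that \emph{the lower bound holds at $z$} if
\[
 \liminf_{v\to\infty}v^{-1}\log\PP(\|X^v-z\|<\delta)\ge-I(z)\qquad\text{for all }\delta>0,
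\]
and similarly at a flux path $w$. Then \eqref{e:lb} is equivalent to the lower bound at every $z$ with $I_\cA(z)<\infty$.

\begin{thm}\label{t:iff}
Let Assumption~\ref{a:conv} hold.
\begin{enumerate}[a)]
\item The upper bound and the compactness property in the local LDP hold for $X^v$ with $I_\cS$, and for $W^v$ with $J_\cS$.
\item If $J(w)<\infty$, the lower bound holds at $w$ if and only if $w$ is traceable.
\item If $I(z)<\infty$, the infimum in \eqref{e:action} is attained at a unique flux path $w^z$. The lower bound holds at $z$ if and only if $w^z$ is traceable.
\end{enumerate}
In particular, $X^v$ satisfies the local LDP with rate function $I_\cS$ if and only if $w^z$ is traceable whenever $I_\cS(z)<\infty$.
\end{thm}

\begin{thm}\label{t:escape}
Let Assumptions~\ref{a:conv} and~\ref{a:escape} hold. If the process is well prepared, then $X^v$ and $W^v$ satisfy the local LDP with rate functions $I_\cS$ and $J_\cS$. Conversely, if $x_0$ lies in the closure of $\cS\setminus\partial\cS$ and $X^v$ satisfies the local LDP with rate function $I_\cS$, then the process is well prepared.
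\end{thm}

\begin{thm}\label{t:crn}
Let Assumptions~\ref{a:conv} and~\ref{a:crn} hold. Then $X^v$ and $W^v$ satisfy the local LDP with rate functions $I_{\cA(n^0)}$ and $J_{\cA(n^0)}$.
\end{thm}

If all initial molecule numbers diverge, for instance if $x_0$ is strictly positive, then $\cA(n^0)$ consists of all nonnegative paths.

\begin{remark}\label{r:full}
Suppose that
\begin{equation}\label{e:contain}
 \lim_{M\to\infty}\limsup_{v\to\infty}v^{-1}\log\big(1-\PP(\|X^v\|\le M)\big)=-\infty.
\end{equation}
Then a local LDP is a full LDP with a good rate function. Indeed, \eqref{e:ub} extends to all closed sets, and \eqref{e:lb} applied to $\{\|z\|>M\}$ shows that sublevel sets are bounded. Condition \eqref{e:contain} holds under the Lyapunov condition of \cite{ADE}. It also holds if $\cS$ is compact, because jumps have size $O(1/v)$ and so the sets $\cS_v$ are eventually uniformly bounded. Some such condition is unavoidable: for $2\mathsf A\to3\mathsf A$ the fluid limit itself blows up.
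\end{remark}

\begin{remark}
Theorem~\ref{t:escape} contains \cite[Theorem 1]{AAPR}. Under Assumptions 1 and 2 of that paper, choose a cell of their covering with $x^*$ in its relative interior. Take $a$ proportional to the multiplicities in the escape sequence of this cell. Their conditions 2a), 2c) and 2d) then give a), b) and (M), respectively.

If $x_0\in\partial\cS$, repeat the escape sequence $\lfloor\rho v\rfloor$ times. The first round contributes $o(1)$ to $\sigma_1$, by their 2b). By 1b) and 2d), the other rounds contribute at most a constant times the sum of $\rho$ and the integrals in 2c), and this tends to zero with $\rho$. So the process is well prepared. Here, as in the proof in \cite{AAPR}, condition 1b) is understood to include positivity of the microscopic rates along this word. Since $\cS$ is compact there, Remark~\ref{r:full} gives the full LDP.
\end{remark}

\begin{example}[Beyond $\alpha<1$]
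Let $\mathsf B\to\mathsf A+\mathsf B$ have rate $\exp(-x_{\mathsf B}^{-\beta})$ and let $\mathsf A\to\mathsf A+\mathsf B$ have rate $\exp(-x_{\mathsf A}^{-\alpha})$, with $\alpha\ge1$ and $0<\beta<1/\alpha$. Take $x_0=0$ and $n^0=(\infty,\infty)$, so that Theorem~\ref{t:crn} applies. Every straight escape from the origin has infinite action. The path $(t,t^p)$ with $\alpha<p<1/\beta$ has finite action, because $t^{-p\beta}$ and $t^{p-1-\alpha}$ are integrable at $0$. So the process escapes at finite cost, but only along curves.
\end{example}

\section{Proof of the LDP lower bound}\label{s:lower}

All our lower bounds rest on the following statement.

\begin{proposition}\label{p:suff}
If $w$ is traceable, then the lower bound holds at $w$.
\end{proposition}

We prove it in Section~\ref{s:count} and give two ways of applying it in Section~\ref{s:words}. The lower bounds of Theorems~\ref{t:escape} and~\ref{t:crn} follow in Sections~\ref{s:esc} and~\ref{s:crn}. The lower bound for $X^v$ always follows from that for $W^v$ by taking the infimum over fluxes.

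\subsection{Jump bounds}\label{s:count}

The probability that the jumps in $[0,T]$ spell the word $\pi$ and occur at times $t_1<\dots<t_n$ has density
\begin{equation}\label{e:density}
 \prod_{j=1}^nv\Lambda_j(\pi)\cdot\exp\Big(-v\int_0^T\sum_r\Lambda_r^v(X^v(t))\,\dd t\Big).
\end{equation}
Let $h(p)=-\sum_rp_r\log p_r$. If $J(w)<\infty$, then $\dot w=\dot\ell\,\bar w'(\ell)$ gives $J(w)=J_1-J_2+J_3+J_4$, where
\[
 J_1=\int_0^T(\dot\ell\log\dot\ell-\dot\ell)\,\dd t,\quad J_2=\int_0^Lh(\bar w')\,\dd s,\quad J_3=-\sum_r\int_0^T\log\lambda_r(x^w)\,\dd w_r,\quad J_4=\int_0^T\sum_r\lambda_r(x^w)\,\dd t.
\]
Since the rates are bounded along $x^w$, each term is finite. In particular
\begin{equation}\label{e:L1}
 \log\lambda_r(x^w)\in L^1(\dd w_r)\qquad\text{for all }r.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{p:suff}]
Let $\pi^v$ satisfy \eqref{e:trace} and fix $N$ and a small $c$. We abbreviate $D_N=D_N(\pi^v)$, $\sigma_c=\sigma_c(\pi^v)$ and $\omega=\omega^{\pi^v}$. Keep the first $k_v=\lfloor\min(|\pi^v|,vL)/N\rfloor$ blocks of $N$ letters, numbered from $0$. Then $k_vN/v\to L$.

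Call a block \emph{singular} if it contains a letter with $\Lambda_j(\pi^v)<c/e$. There are at most $v\sigma_c$ singular blocks. Let $\Pi$ be the set of words obtained by permuting the letters within each nonsingular block. Put $t_k=\min\{t:\ell(t)=kN/v\}$. Let $E$ be the event that the jumps in $[0,T]$ spell a word of $\Pi$, and that those of block $k$ occur in $(t_k,t_{k+1}]$.

On $E$ we have $\|W^v-w\|=o(1)$ uniformly, so the exponential in \eqref{e:density} equals $e^{-v(J_4+o(1))}$. A letter in a nonsingular block has rate at least $c/e$, and permuting the block moves the state from which it is fired by $O(N/v)$. By Assumption~\ref{a:conv}, its rate changes by a factor $1+o(1)$, uniformly. The rates in singular blocks do not change. Integrating \eqref{e:density} therefore gives
\begin{equation}\label{e:three}
 \PP(E)\ge e^{-v(J_4+o(1))}\cdot\prod_{j\le k_vN}\Lambda_j(\pi^v)\cdot\prod_{k<k_v}\frac{(v(t_{k+1}-t_k))^N}{N!}\cdot\#\Pi.
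\end{equation}
We estimate the last three factors in turn.

\emph{Rates.} Write $\log\Lambda_j=\log(\Lambda_j\vee c)-\log_+(c/\Lambda_j)$. Since $\omega\to\bar w$ uniformly and $\log(\lambda_r\vee c)$ is continuous,
\[
 \frac1v\sum_{j\le k_vN}\log\Lambda_j(\pi^v)\ge\sum_r\int_0^T\log(\lambda_r(x^w)\vee c)\,\dd w_r-\sigma_c-o(1)\ge-J_3-\sigma_c-o(1).
\]

\emph{Times.} We use $N!\le eN(N/e)^N$ and Jensen's inequality on each $[t_k,t_{k+1}]$, where $\dot\ell$ has integral $N/v$. This gives
\[
 \frac1v\sum_{k<k_v}\log\frac{(v(t_{k+1}-t_k))^N}{N!}\ge-\int_0^{t_{k_v}}(\dot\ell\log\dot\ell-\dot\ell)\,\dd t-\frac{L\log(eN)}N=-J_1-\frac{L\log(eN)}N-o(1).
\]
The last equality holds because $t_{k_v}$ tends to the first time at which $\ell=L$, after which the integrand vanishes.

\emph{Types.} Block $k$ has composition $p_k=(v/N)\Delta_k\omega$, so it has at least $(N+1)^{-|\cR|}e^{Nh(p_k)}$ distinct rearrangements \cite[Section 2.1]{DZ}. Freezing a singular block loses at most a factor $|\cR|^N$. For each $\theta>0$ there is $C_\theta$ with $|h(p)-h(q)|\le\theta+C_\theta|p-q|$ for all probability vectors $p,q$. Take $q_k=(v/N)\Delta_k\bar w$. By concavity, $(N/v)h(q_k)$ is at least the integral of $h(\bar w')$ over $[kN/v,(k+1)N/v]$. Hence
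\[
 \frac1v\log\#\Pi\ge J_2-\theta L-C_\theta D_N-N\sigma_c\log|\cR|-\frac{L|\cR|\log(N+1)}N-o(1).
\]

Insert the three bounds into \eqref{e:three}. Then let $v\to\infty$, $c\to0$, $N\to\infty$ and $\theta\to0$, in this order. By \eqref{e:trace} all error terms vanish.
\end{proof}

\subsection{Construction of words}\label{s:words}

The first lemma rounds a flux path to the lattice, firing each jump at a moment when its rate is no worse than average.

\begin{lemma}\label{l:round}
Let $J(w)<\infty$, and let $g_r:[0,T]\to[0,\infty]$ be Borel and $\dd w_r$-integrable. Suppose that for all large $v$, all $r$ and all $t$,
\[
 \Lambda_r^v(x_0^v+v^{-1}\Gamma n)\ge e^{-g_r(t)}\quad\text{whenever }n\in\NN_0^\cR,\ n\le vw(T),\ \max_{r'}|n_{r'}-vw_{r'}(t)|\le1.
\]
Then $w$ is traceable.
\end{lemma}

\begin{proof}
For integers $1\le j\le vw_r(T)$, the set $E_{r,j}=\{t:j-1<vw_r(t)\le j\}$ has $\dd w_r$-measure $1/v$. Choose $t_{r,j}\in E_{r,j}$ with $g_r(t_{r,j})\le v\int_{E_{r,j}}g_r\,\dd w_r$. Let $\pi^v$ contain a letter $r$ for each $t_{r,j}$, listed in the order of these times, with ties broken arbitrarily.

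Just before the letter with time $t$ is fired, the vector $n$ of letter counts satisfies $n\le vw(T)$ and $|n_{r'}-vw_{r'}(t)|\le1$ for all $r'$. By the hypothesis and Jensen's inequality,
\[
 \sigma_c(\pi^v)\le\sum_r\int_0^T\big(g_r-\log(1/c)\big)_+\dd w_r,
\]
which tends to $0$ with $c$. The same bound on $n$ gives $\big||n|-v\ell(t)\big|\le|\cR|$. Hence $|\omega^{\pi^v}(j/v)-\bar w(j/v)|\le2|\cR|/v$ for all integers $j\ge0$, and $D_N(\pi^v)\le4|\cR|(L/N+1/v)$.
\end{proof}

The second lemma allows us to move the initial point and to perturb the flux. We write $J^y$ for the functional \eqref{e:action} with $x_0$ replaced by $y$.

\begin{lemma}\label{l:restart}
Let $J(w)<\infty$. Suppose that for every $\eta\in(0,1)$ there are
\begin{enumerate}[i)]
\item words $\pi^v$ with $|\pi^v|\le\eta v$ and $\sigma_1(\pi^v)\le\eta$ for large $v$, whose end points $y^v$ converge to some $y$;
\item a flux path $\tilde w$ with $\|\tilde w-w\|\le\eta$ and $J^y(\tilde w)\le J(w)+\eta$, which is traceable for the initial points $y^v$.
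\end{enumerate}
Then the lower bound holds at $w$.
\end{lemma}

\begin{proof}
Let $\bar\lambda$ bound the total rate on a fixed ball containing all points visited by these words, and put $n=|\pi^v|\le\eta v$. By \eqref{e:density}, the jumps in $[0,\eta]$ spell $\pi^v$ with probability at least
\[
 e^{-v\eta(1+\bar\lambda)}(v\eta)^n/n!\ge e^{-v\eta(1+\bar\lambda)}.
\]
Given this event, the Markov property and Proposition~\ref{p:suff} show that $W^v(\eta+\cdot)-W^v(\eta)$ stays within $\eta$ of $\tilde w$ with probability at least $e^{-v(J(w)+\eta+o(1))}$. On both events together,
\[
 \|W^v-w\|\le3\eta+\sup_{|t-s|\le\eta}|w(t)-w(s)|.
\]
Now let $\eta\to0$.
\end{proof}

\subsection{Shifting away from the degenerate set}\label{s:esc}

\begin{proposition}\label{p:escape}
Let Assumption~\ref{a:escape} hold and let the process be well prepared. Then the lower bound holds at every $w$ with $J_\cS(w)<\infty$.
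\end{proposition}

Fix such a $w$ and write $x=x^w$. Note that $w_r\equiv0$ for $r\notin\cR_\cS$. We need two lemmas.

\begin{lemma}\label{l:stay}
Let $y\in\cS$, and let $u$ be a flux path on a compact time interval with $u_r\equiv0$ for $r\notin\cR_\cS$. If $y+\Gamma u$ does not meet $\partial\cS$, then it stays in $\cS$.
\end{lemma}

\begin{proof}
Let $q\in\cS\setminus\partial\cS$. For large $v$, the rates $\Lambda^v_r$ with $r\in\cR_\cS$ are positive on a fixed ball around $q$. Along a subsequence, some points of $\cS_v$ converge to $q$. From these points the process can perform any word in $\cR_\cS$ that stays in the ball. Hence $q+\Gamma b\in\cS$ for all small $b\ge0$ supported on $\cR_\cS$. Since $\cS$ is closed, the path cannot leave it.
\end{proof}

\begin{lemma}\label{l:piece}
Suppose that on $[\tau,\tau']$ the path $x$ either avoids $\partial\cS$, in which case put $a=0$, or stays within $\kappa/2$ of some $x^*\in\partial\cS$, with $a,\kappa$ as in Assumption~\ref{a:escape}. Let $u^\eps$ be the flux path that grows with velocity $a$ for time $\eps$ and then repeats the increments of $w$ on $[\tau,\tau']$.

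For each $\rho>0$ there are $\eps,\rho'\in(0,\rho)$ with the following property. If $y\in\cS\setminus\partial\cS$ and $|y-x(\tau)|<\rho'$, then $y+\Gamma u^\eps$ stays in $\cS\setminus\partial\cS$ and ends within $\rho$ of $x(\tau')$, and the action of $u^\eps$ from $y$ exceeds that of $w$ on $[\tau,\tau']$ by at most $\rho$.
\end{lemma}

\begin{proof}
In the first case the rates in $\cR_\cS$ are bounded below near $x([\tau,\tau'])$, and the claim follows from continuity and Lemma~\ref{l:stay}.

In the second case take $\eps<\min(\kappa,\rho)/4$ and $\rho'=\kappa\eps$. After time $0$, the initial segment lies in $y+\cK$. The rest of the path is $x(t)+b$, where
\[
 b=y-x(\tau)+\eps\Gamma a\in\cK,\qquad\eps/2\le|b|\le2\eps.
\]
By Assumption~\ref{a:escape}a) the path avoids $\partial\cS$, and by Lemma~\ref{l:stay} it stays in $\cS$.

By Assumption~\ref{a:escape}b), the action of the initial segment tends to $0$ with $\eps$, uniformly in $y$. On the rest of the path the action increases by at most
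\begin{equation}\label{e:excess}
 o(1)+\sum_r\int_\tau^{\tau'}\log_+\frac{\lambda_r(x(t))}{\lambda_r(x(t)+b)}\,\dd w_r(t).
\end{equation}
Let $\theta_r(\eps)$ be the modulus of continuity of $\lambda_r$ on $B$ at scale $2\eps$. The integrand is at most $\log[\lambda_r(x)/(\lambda_r(x)-\theta_r(\eps))_+]$. This bound does not depend on $b$ and tends to $0$ for $\dd w_r$-almost every $t$.

If $r$ satisfies (M), the integrand is also at most a constant times $1+|\log\lambda_r(x)|$. By \eqref{e:L1} and dominated convergence, the integral tends to $0$, uniformly in $b$.

If $r$ satisfies (O), the same argument applies on the set $\{\lambda_r(x)\ge2\theta_r(\eps)\}$, where the integrand is at most $\log2$. Put $u=\log(2/\eps)$. By H\"older continuity there is $\beta>0$ such that, for small $\eps$, the complementary set lies in $\{-\log\lambda_r(x)>\beta u\}$. There the integrand is at most $\Psi(u)$, by (O). These sets therefore contribute at most $\Psi(u)F(\beta u)$ to \eqref{e:excess}, where
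\[
 F(s)=\sum_r\int_0^T\mathbf 1\{-\log\lambda_r(x(t))>s\}\,\dd w_r(t).
\]
By \eqref{e:L1}, $\int_0^\infty F<\infty$. If $\Psi(u)F(\beta u)$ were bounded below for large $u$, then $1/\Psi$ would be integrable, contradicting \eqref{e:osgood}. So \eqref{e:excess} tends to $0$ along a sequence $\eps\to0$ that does not depend on $y$. We take $\eps$ far enough along this sequence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:escape}]
By compactness, $[0,T]$ splits into finitely many intervals to which Lemma~\ref{l:piece} applies. Apply the lemma to the last interval with a small $\rho$. Apply it to the preceding interval with the resulting $\rho'$ in place of $\rho$, and continue back to the first interval. Finally, use Definition~\ref{d:prepared} with a parameter so small that the limit $y$ of the end points $y^v$ is closer to $x_0$ than the last $\rho'$.

Concatenate the paths $u^\eps$ and restrict the result to $[0,T]$. This gives a flux path $\tilde w$ for which $y+\Gamma\tilde w$ stays in $\cS\setminus\partial\cS$. For any $\eta>0$, a small enough initial $\rho$ gives $\|\tilde w-w\|\le\eta$ and $J^y(\tilde w)\le J(w)+\eta$.

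The rates in $\cR_\cS$ are bounded below near the compact range of $y+\Gamma\tilde w$. We apply Lemma~\ref{l:round} with $g_r$ a large constant for $r\in\cR_\cS$ and $g_r=\infty$ otherwise, and find that $\tilde w$ is traceable from $y^v$. Lemma~\ref{l:restart} completes the proof.
\end{proof}

\subsection{Reaction networks}\label{s:crn}

\begin{proposition}\label{p:crn}
Under Assumption~\ref{a:crn}, the lower bound holds at every $w$ with $J_{\cA(n^0)}(w)<\infty$.
\end{proposition}

\begin{proof}
Write $x=x^w$ and let $U$ be its support, which is seeded. Call $r$ \emph{active} if $w_r(T)>0$. By Assumptions~\ref{a:conv} and~\ref{a:crn}a), $\lambda_r$ vanishes when a reactant of $r$ is absent. So all reactants of active reactions lie in $U$. Let $C$ be the constant of Assumption~\ref{a:crn}b) for $M=\|x\|+1$, and put $C'=\sum_r|\gamma^r|$.

\emph{Seeding.} Choose a word $\pi$ that can be fired from $n^0$ and leads to at least $C+C'$ molecules of each species in $U$. If all coordinates of $n^0$ are infinite, take the empty word. For large $v$ the same word can be fired from $vx_0^v$. Its end points satisfy $y^v\to x_0$ and $vy_i^v\ge C+C'$ for $i\in U$. By Assumption~\ref{a:crn}c), $\sigma_1(\pi)\to0$.

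\emph{Contraction.} For $\eps\in(0,\frac12)$ let $\tilde w=(1-\eps)w$. Its state path is $\tilde x=\eps x_0+(1-\eps)x\ge x/2$. Letting $v\to\infty$ in Assumption~\ref{a:crn}b) gives
\[
 -\log\lambda_r(\tilde x(t))\le g_r(t):=C(1+|\log\lambda_r(x(t))|).
\]
By \eqref{e:L1}, $g_r$ is $\dd w_r$-integrable. Hence $J(\tilde w)<\infty$, and $J(\tilde w)\to J(w)$ as $\eps\to0$ by dominated convergence.

\emph{Tracing.} Let $n\in\NN_0^\cR$ satisfy $n\le v\tilde w(T)$ and $\max_r|n_r-v\tilde w_r(t)|\le1$, and put $x'=y^v+v^{-1}\Gamma n$. If $i\notin U$, no active reaction consumes $i$, so $x_i'\ge0$. If $i\in U$, then for large $v$
\[
 x_i'\ge(1-\eps)x_i(t)+\big[y_i^v-(1-\eps)x_{0,i}\big]-C'/v\ge x_i(t)/2+C/v.
\]
Indeed, the bracket is at least $(C+C')/v$ if $x_{0,i}=0$, and it tends to $\eps x_{0,i}>0$ otherwise. Assumption~\ref{a:crn}b) now gives $\Lambda_r^v(x')\ge e^{-g_r(t)}$ for active $r$. Setting $g_r=\infty$ for the other reactions, Lemma~\ref{l:round} shows that $\tilde w$ is traceable from $y^v$. Lemma~\ref{l:restart} completes the proof.
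\end{proof}

\section{LDP upper bound}\label{s:upper}

The upper bound with the unrestricted action is essentially known \cite{DEW,PR,AAPR}. We derive it from a refined estimate that we need again in Section~\ref{s:opt}.

Let $w$ be a flux path and $c\in(0,1)$. Let $m:[0,T]\to(0,\infty)$ be continuous, and let $p$ be a continuous map from $[0,\infty)$ to the strictly positive probability vectors on $\cR$. Put
\[
 G(m,p,c)=\sum_r\int_0^T\log\frac{m(t)\,p_r(\ell(t))}{\lambda_r(x^w(t))\vee c}\,\dd w_r(t)+\int_0^T\Big(\sum_r\lambda_r(x^w(t))-m(t)\Big)\dd t.
\]
Under the reference law $\QQ^v$, the jump times form a Poisson process of intensity $vm(t)$. The letters $r_1,r_2,\dots$ are independent of the times and of each other, and $r_j$ has law $p(j/v)$. In the next lemma, $\pi$ is the random word spelled by the jumps in $[0,T]$.

\begin{lemma}\label{l:tilt}
\leavevmode
\begin{enumerate}[a)]
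\item We have $\sup_{m,p,c}G=J(w)$. If $J(w)<\infty$, then
\[
 \sup_{m,p}G=J(w)-\phi(c),\qquad\text{where}\quad\phi(c)=\sum_r\int_0^T\log_+\frac c{\lambda_r(x^w)}\,\dd w_r\longrightarrow0\quad\text{as }c\to0.
\]
This supremum is approached along pairs $(m,p)$ with $\int_0^L|p-\bar w'|\,\dd s\to0$.
\item Let $\delta_v\to0$ and $B_v=\{\|W^v-w\|<\delta_v\}$. For any sets $\cB_v$ of words,
\[
 \PP(B_v\cap\{\pi\in\cB_v\})\le e^{-v(G(m,p,c)+o(1))}\,\EE_{\QQ^v}\big[e^{-v\sigma_c(\pi)};\,B_v\cap\{\pi\in\cB_v\}\big].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
a) The part of $G$ that depends on $m$ is $\int\log m\,\dd\ell-\int m\,\dd t$. If $\ell$ is absolutely continuous, this is at most $J_1\in(-\infty,\infty]$. It approaches $J_1$ when we truncate $\dot\ell$ to $[1/n,n]$, mollify, and let $n\to\infty$. Otherwise $\dd\ell$ charges a compact Lebesgue-null set. We then take $m=1+n\chi$, with $\chi\ge0$ continuous, equal to $1$ on this set and of integral at most $1/n$, and find that the supremum is infinite.

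The part that depends on $p$ is $\sum_r\int_0^L\bar w_r'\log p_r\,\dd s\le-J_2$. It approaches $-J_2$ when we mollify $(1-\frac1n)\bar w'+\frac1{n|\cR|}$ and let $n\to\infty$. Finally, let $c\downarrow0$ and use monotone convergence.

b) By \eqref{e:density}, on trajectories with finitely many jumps,
\[
 \log\frac{\dd\PP}{\dd\QQ^v}=\sum_j\log\frac{\Lambda_j(\pi)\vee c}{m(t_j)\,p_{r_j}(j/v)}-v\int_0^T\Big(\sum_r\Lambda^v_r(X^v)-m\Big)\dd t-v\sigma_c(\pi).
\]
We have $j/v=|W^v(t_j)|$. The first sum is thus $v$ times a Stieltjes integral against $W^v$, whose integrand converges uniformly on $B_v$ to a continuous function. So the first two terms equal $-v(G+o(1))$, uniformly on $B_v$.
\end{proof}

\begin{proposition}\label{p:upper}
Let $\cA$ be a closed set of state paths. Suppose that every continuous path outside $\cA$ has a neighbourhood that contains $X^v$ with probability zero for large $v$. Then the upper bound and the compactness property in the local LDP hold for $X^v$ with $I_\cA$, and for $W^v$ with $J_\cA$.
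\end{proposition}

\begin{proof}
Each $G$ is continuous on the closed set of flux paths, so $J$ is lower semicontinuous by Lemma~\ref{l:tilt}a). On a bounded set the rates are bounded, so a bound on $J$ bounds $\int\dot\ell\log\dot\ell\,\dd t$ and gives equicontinuity. This proves the compactness property for $J_\cA$. That for $I_\cA$ follows by continuity of $w\mapsto x^w$.

Lemma~\ref{l:tilt} holds for every sequence $\delta_v\to0$. With the hypothesis on $\cA$, it gives for each flux path $w$
\begin{equation}\label{e:localub}
 \lim_{\delta\to0}\limsup_{v\to\infty}v^{-1}\log\PP(\|W^v-w\|<\delta)\le-J_\cA(w).
\end{equation}

Let $F$ be a bounded closed set of state paths or of fluxes, and let $E_v$ be the event that the corresponding process lies in $F$. On $E_v$ the rates are bounded, so the increments of $|W^v|$ are dominated by those of $v^{-1}$ times a Poisson process of rate $Cv$. We use the standard exponential tightness of such processes \cite[Chapter 4]{FK}. For each $M$ there is a compact set $K$ of flux paths such that, for all $\delta>0$,
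\[
 \limsup_{v\to\infty}v^{-1}\log\PP\big(E_v\cap\{\mathrm{dist}(W^v,K)\ge\delta\}\big)\le-M.
\]
Each $w\in K$ is the centre of a small open ball on which \eqref{e:localub} applies up to any given error. If $w$ (respectively $x^w$) is not in $F$, we choose the ball so that it is incompatible with $E_v$ for large $v$. Finitely many such balls cover a neighbourhood of $K$. A union bound and $M\to\infty$ finish the proof.
\end{proof}

If $z(t)\notin\cS$, then a ball around $z(t)$ misses $\cS_v$ for large $v$. So Proposition~\ref{p:upper} proves Theorem~\ref{t:iff}a), and with Proposition~\ref{p:escape} it proves the first part of Theorem~\ref{t:escape}.

For Theorem~\ref{t:crn} we need that species which can become abundant one after another can also be abundant at the same time.

\begin{lemma}\label{l:petri}
Suppose that for every $K$ there is a firing sequence from $n^0$ along which each coordinate $i\in U$ is at least $K$ at some moment, possibly depending on $i$. Then $U$ is seeded.
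\end{lemma}

\begin{proof}
The closure $\overline\cN$ of $\cN$ in the compact space $(\NN_0\cup\{\infty\})^d$ is stable under firing. It suffices to find a point of $\overline\cN$ that is infinite on $U$.

Call $n\in\overline\cN$ \emph{good} if the hypothesis holds with $n$ in place of $n^0$. Choose a good $n$ for which $U'=\{i\in U:n_i<\infty\}$ has the fewest elements, and suppose that $U'\neq\varnothing$. In the firing sequence from $n$ for level $K$, let $n^K$ be the first state in which some coordinate of $U'$ is at least $K$. Along a subsequence, $n^K\to n'\in\overline\cN$. The point $n'$ is infinite wherever $n$ is, and also in some coordinate of $U'$.

For large $K$ in the subsequence we have $n^K\le n'$. So the part of the sequence from $n^K$ onwards can be fired from $n'$, through states that are at least as large. By the choice of $n^K$, every coordinate of $U'$ reaches level $K$ in this part. Thus $n'$ is good, which contradicts the choice of $n$.
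\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:crn}]
For large $v$ we have $vx_0^v\le n^0$. By Assumption~\ref{a:crn}a), every trajectory of $vX^v$ is then nonnegative and dominated by a firing sequence from $n^0$. Let $z$ be a nonnegative path whose support $U$ is not seeded. By Lemma~\ref{l:petri} there is $K$ such that, almost surely, $\sup_tX_i^v(t)<K/v$ for some $i\in U$. So a neighbourhood of $z$ has probability zero for large $v$. Proposition~\ref{p:upper} therefore applies to $\cA(n^0)$, and Proposition~\ref{p:crn} gives the lower bound.
\end{proof}

\section{Optimality of the conditions}\label{s:opt}

\subsection{Traceability is necessary}

\begin{proposition}\label{p:nec}
If $J(w)<\infty$ and the lower bound holds at $w$, then $w$ is traceable.
\end{proposition}

\begin{proof}
If $L=0$, take the empty word. Otherwise choose $\delta_v\to0$ so slowly that $\PP(B_v)\ge e^{-v(J(w)+o(1))}$, and let $\hat\PP$ be $\PP$ conditioned on $B_v$. By Lemma~\ref{l:tilt}b),
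\begin{equation}\label{e:cond}
 \hat\PP(\pi\in\cB_v)\le e^{v(J(w)-G+o(1))}\,\EE_{\QQ^v}\big[e^{-v\sigma_c(\pi)};\,B_v\cap\{\pi\in\cB_v\}\big].
\end{equation}

Fix $c$ and choose $m,p$ with $J(w)-G<\phi(c)+c/2$. Then \eqref{e:cond} gives
\begin{equation}\label{e:nec1}
 \hat\PP\big(\sigma_c(\pi)>\phi(c)+c\big)\to0.
\end{equation}

Next fix $N$ and put $\eta_N=2L\sqrt{|\cR|/N}$. By Lemma~\ref{l:tilt}a), we can choose $m,p,c$ such that
\[
 J(w)-G<\frac{L|\cR|}{2N},\qquad\int_0^L|p-\bar w'|\,\dd s<\frac{\eta_N}2.
\]
Under $\QQ^v$ define
\[
 Z=\frac1v\sum_{k<\lfloor vL/N\rfloor}\Big|\sum_{kN<j\le(k+1)N}\big(\mathbf e_{r_j}-p(j/v)\big)\Big|.
\]
On $B_v$ we have $|\pi|=vL+o(v)$, and therefore $D_N(\pi)\le Z+\eta_N/2+o(1)$.

Write each $\ell^1$-norm in $Z$ as a maximum over signs. Then $vZ$ is a maximum of at most $2^{|\cR|vL/N}$ sums. Each sum has at most $vL$ independent centred terms, and each term ranges over an interval of length $2$. Hoeffding's inequality gives
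\[
 \QQ^v(Z>\eta_N)\le2^{|\cR|vL/N}e^{-v\eta_N^2/(2L)}\le e^{-vL|\cR|/N}.
\]
Inserting this into \eqref{e:cond} yields
\begin{equation}\label{e:nec2}
 \hat\PP\big(D_N(\pi)>2\eta_N\big)\to0.
\end{equation}

By \eqref{e:nec1} and \eqref{e:nec2}, there is a sequence $i_v\to\infty$ such that for large $v$ some word $\pi^v$ satisfies
\[
 \sigma_{1/i}(\pi^v)\le\phi(1/i)+1/i\quad\text{and}\quad D_i(\pi^v)\le2\eta_i\qquad\text{for all }2\le i\le i_v.
\]
Since $\sigma_c$ is monotone in $c$, these words satisfy \eqref{e:trace}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:iff}]
Part a) was proved in Section~\ref{s:upper}. Part b) consists of Propositions~\ref{p:suff} and~\ref{p:nec}.

For c), a minimiser $w^z$ exists by the compactness property in Proposition~\ref{p:upper}, applied with $\cA$ the set of all paths. It is unique because, for fixed $z$, the integrand in \eqref{e:action} is strictly convex in $\dot w$. The lower bound at $w^z$ clearly implies the lower bound at $z$.

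For the converse, fix $\delta>0$ and let
\[
 F_\rho=\{w:\|x_0+\Gamma w-z\|\le\rho,\ \|w-w^z\|\ge\delta\}.
\]
By compactness and uniqueness, $\inf_{F_\rho}J>I(z)$ for small $\rho$. By the upper bound, $\PP(W^v\in F_\rho)$ is then exponentially smaller than $\PP(\|X^v-z\|<\rho/2)$. Hence $\PP(\|W^v-w^z\|<\delta)\ge e^{-v(I(z)+o(1))}$, which is the lower bound at $w^z$. Now apply b).
\end{proof}

\subsection{Well-preparedness is necessary}

\begin{proof}[Proof of the converse in Theorem~\ref{t:escape}]
We may assume that $x_0\in\partial\cS$. Take $a,\kappa$ for $x^*=x_0$, and put $z(t)=x_0+(t\wedge\rho)\Gamma a$ with $\rho>0$ small. By Assumption~\ref{a:escape}b), $I(z)<\infty$.

For $y\in\cS\setminus\partial\cS$ close to $x_0$, the path $y+z-x_0$ stays in $\cS$, by Assumption~\ref{a:escape}a) and Lemma~\ref{l:stay}. Letting $y\to x_0$ shows that $z$ stays in $\cS$. Moreover $z(t)\notin\partial\cS$ for $t>0$.

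So the lower bound holds at $z$, and by Theorem~\ref{t:iff} some words $\pi^v$ trace $w^z$. For $t>0$, keep their first $\lfloor v|w^z(t)|\rfloor$ letters. The end points of the shortened words converge to $z(t)$, and their value of $\sigma_1$ is at most $\sigma_c(\pi^v)+|w^z(t)|\log(1/c)$. Choosing first $c$ and then $t$ small verifies Definition~\ref{d:prepared}.
\end{proof}

\subsection{The Osgood condition is sharp}

\begin{proposition}\label{p:sharp}
Let $\Psi:[0,\infty)\to(0,\infty)$ be nondecreasing with $\int_0^\infty\dd u/\Psi(u)<\infty$. Then there is a well-prepared planar process with Lipschitz rates $\Lambda_r^v=\lambda_r$ that satisfies Assumption~\ref{a:escape} with this $\Psi$, apart from \eqref{e:osgood}, and for which the lower bound fails at a path $z$ with $I_\cS(z)<\infty$.
\end{proposition}

Thus monotonicity can be dropped when $\Psi(u)=Cu\log u$ for large $u$, but not when $\Psi(u)=u(\log u)^{1+\eps}$. In particular, decay slower than $\exp(-\mathrm{dist}^{-\alpha})$ does not suffice without it, however small $\alpha>0$ is. In the example one rate has a ridge, which near the origin is too thin for the lattice to follow.

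\begin{proof}
Extend $\Psi$ by $\Psi(0)$ to negative arguments. For $s>0$ put
\[
 q(s)=e^{-\Psi(\log(1/s))/2},\qquad g(s)=\int_0^{3s}q,
\]
and let $g=0$ on $(-\infty,0]$. Then $g$ is Lipschitz and nondecreasing, and $g(s)\le q(3s)$ for $0<s\le\frac13$. Since $1/\Psi$ is monotone and integrable, $\Psi(u)/u\to\infty$. Hence $g(s)\ge sq(2s)\ge q(2s)^2$ for small $s$.

For $\xi>0$ put
\[
 u(\xi)=1+\inf\{u\ge0:\Psi(u)\ge2/\xi\},\qquad f(\xi)=\frac19\int_0^\xi e^{-u(s)}\,\dd s,
\]
and let $f=0$ on $(-\infty,0]$. The function $u$ is nonincreasing, $\Psi(u(\xi))\ge2/\xi$, and $\int_0^1u\le1+\int_0^\infty2/\Psi<\infty$. The function $f$ is Lipschitz and nondecreasing, and
\[
 \tfrac\xi{18}e^{-u(\xi/2)}\le f(\xi)\le\tfrac19e^{-u(\xi)}\qquad(0<\xi\le1).
\]
Therefore
\begin{equation}\label{e:ridge}
 \log f\in L^1(0,T),\qquad g(3f(\xi))\le q(e^{-u(\xi)})\le e^{-1/\xi}\quad(0<\xi\le1).
\end{equation}

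Take $x_0^v=0$, $\gamma^1=(1,0)$, $\gamma^2=(0,1)$, and
\[
 \lambda_1(x)=g(x_2)+\big(f(x_1)-|x_2-2f(x_1)|\big)_+,\qquad\lambda_2=1.
\]
Then $\cS=[0,\infty)^2$ and $\partial\cS=[0,\infty)\times\{0\}$. Vertical jumps show that the process is well prepared. With $a=\mathbf e_2$ and $\kappa$ small, conditions a) and b) of Assumption~\ref{a:escape} hold, and $\lambda_2$ satisfies (M). For $x\in\cS$ and $y\in\cK$ we have $y_2\ge|y|/2$, so
\[
 \lambda_1(x+y)\ge g(|y|/2)\ge q(|y|)^2=e^{-\Psi(\log(1/|y|))}.
\]
This is (O).

The path $z(t)=(t,2f(t))$ lies in $\cS$. It has finite action by \eqref{e:ridge}, because $\lambda_1(z(t))\ge f(t)$. Its only flux is $z$ itself. Suppose that words $\pi^v$ trace it, and fix $0<s<\min(T,\frac12)$.

Off the ridge $\{f(x_1)<x_2<3f(x_1)\}$ we have $\lambda_1(x)=g(x_2)$. Let $k$ be the number of horizontal letters that precede the first horizontal letter fired from the ridge, capped at $\lceil sv\rceil$. Put $\xi=k/v$. We claim that for large $v$ we have $k\ge1$, and that these $k$ letters are fired at heights below $3f(\xi)$. If $k<\lceil sv\rceil$, this holds because the next horizontal letter is fired from a ridge point with abscissa $\xi$, and the height never decreases. If $k=\lceil sv\rceil$, it holds because the lattice path converges to $z$, so the heights are at most $2f(s)+o(1)$.

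By \eqref{e:ridge}, each of these letters has rate at most $e^{-1/\xi}$. Hence for large $v$
\[
 \sigma_c(\pi^v)\ge\xi\big(1/\xi-\log(1/c)\big)\ge1-2s\log(1/c).
\]
As $s$ is arbitrary, $\liminf_v\sigma_c(\pi^v)\ge1$ for every $c$. This contradicts \eqref{e:trace}. By Theorem~\ref{t:iff}, the lower bound fails at $z$.
\end{proof}

\section{List of symbols}\label{s:symbols}

\begin{center}
\begin{tabular}{lll}
$\Lambda_r^v,\lambda_r$ & microscopic and limiting rates & Assumption~\ref{a:conv}\\
$\cS_v,\cS,\partial\cS,\cR_\cS$ & reachable sets, degenerate set, effective jumps & Section~\ref{s:results}\\
$W^v,w,x^w$ & random flux, flux path and its state path & Section~\ref{s:results}\\
$\ell,L,\bar w$ & arc length, total length, reparametrised flux & Section~\ref{s:results}\\
$I,J$ & action of a state path and of a flux path & Equation~\eqref{e:action}\\
$\pi,\omega^\pi,\Lambda_j(\pi)$ & word, its lattice path and its rates & Section~\ref{s:results}\\
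$D_N,\sigma_c$ & block discrepancy, cost of rates below $c$ & Section~\ref{s:results}\\
$a,\cK,\Psi$ & escape flux, cone, decay profile & Assumption~\ref{a:escape}\\
$n^0,\cA(n^0)$ & initial molecule numbers, paths with seeded support & Section~\ref{s:results}\\
$G,\QQ^v$ & dual functional and reference law & Section~\ref{s:upper}
\end{tabular}
\end{center}

\end{document}
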